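\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hb}{\bar{h}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\La}{\mathrm{La}}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}

\begin{document}
\title{Short Proofs for Diamond-free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,\D_k)$ be the maximum size of a family of subsets of an
$n$-set with no weak copy of the $k$-diamond $\{A<B_1,\ldots,B_k<C\}$.
Griggs, Li, and Lu found this number and the extremal families for most
$k$, and gave bounds for the other $k$. By a long case analysis they
also proved $\La(n,\D_2)\le(2\frac{3}{11}+o(1))\nchn$. We give short,
self-contained proofs of both theorems. The first comes from using one
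identity twice. The second comes from a cancellation along a random
full chain, which also yields the later constants $9/4$ of Kramer,
Martin, and Young and $(3+\sqrt2)/2$ of Gr\'osz, Methuku, and Tompkins.
\end{abstract}

\section{Introduction}

How many subsets of $[n]:=\{1,\ldots,n\}$ can be chosen if no two chosen
sets may have $k$ others between them? Griggs, Li, and Lu~\cite{GLL}
proved two theorems on this question. The one they name as their main
result treats all $k$, and is exact for most $k$. The other, which has
much the longer proof, improves the upper bound for $k=2$. We reprove
both in full, without relying on any cited result.

The original argument for general $k$ is already short, and our saving
there is moderate: we need no partition of the chains by pairs of
members and no matching theorem. The larger saving is for $k=2$. The
earlier proofs known to us use an enumeration of small families, a flag
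algebra calculation, or an induction with several auxiliary parameters.
Ours writes down a sum of gains and losses along a chain, and observes
that the losses cancel every gain but one.

Section 2 states the theorems and reviews earlier work, and Section 3
sets up the Lubell function. General $k$ is treated in Section 4 and
$k=2$ in Section 5; these two sections are independent. We end with the
limits of the method.

\section{Background and Main Results}

A family $\F\subseteq2^{[n]}$ is \emph{$P$-free}, for a poset $P$, if
there is no order-preserving injection from $P$ to $(\F,\subseteq)$.
Write $\La(n,P)$ for the maximum size of such a family, and $\pi(P)$ for
the limit of $\La(n,P)/\nchn$ when it exists. Let $\B(n,m)$ stand for a
union of $m$ largest levels of $2^{[n]}$, and $\Sigma(n,m)$ for its size.
For $n\ge m$ there are two such unions if $n-m$ is even, and one if it
is odd. For $n<m$ we take $\B(n,m)=2^{[n]}$. Let $e(P)$ be the largest
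$m$ for which $\B(n,m)$ is $P$-free for every $n$.

Sperner~\cite{Spe} and Erd\H os~\cite{Erd} showed that middle levels are
optimal when $P$ is a chain. It was long expected that $\pi(P)=e(P)$ for
all $P$, until Ellis, Ivan, and Leader~\cite{EIL} found counterexamples.

The \emph{$k$-diamond} $\D_k$ has the $k+2$ elements
$A<B_1,\ldots,B_k<C$. Thus $\F$ is $\D_k$-free exactly when every
interval with both ends in $\F$ holds at most $k+1$ members of $\F$,
counting the ends.

For $\D_2$, Axenovich, Manske, and Martin~\cite{AMM} bounded
$\La(n,\D_2)/\nchn$ asymptotically by about $2.283$. Griggs, Li, and Lu
reached $2\frac3{11}$ by classifying certain extremal families on at
most twelve points. Kramer, Martin, and Young~\cite{KMY} obtained $9/4$
by passing to a graph problem and applying flag algebras to the eleven
graphs on four vertices. We prove the bound of~\cite{GLL} in this
stronger form.

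\begin{theorem}[\cite{GLL,KMY}]\label{d2}
We have $\La(n,\D_2)\le(\frac94+o(1))\nchn$. In particular,
$\La(n,\D_2)<2\frac3{11}\nchn$ for all large $n$, and
$2\le\pi(\D_2)\le\frac94$ if the limit exists.
\end{theorem}

Gr\'osz, Methuku, and Tompkins~\cite{GMT} gave a proof without flag
algebras, by an induction that rests on inequalities for a function of
two variables defined in four pieces. They also lowered the constant.
Their bound appears to be the best published one (the
preprint~\cite{KM} states $2.206653$). It follows from the same lemma as
Theorem~\ref{d2} with little extra work, so we include it.

\begin{theorem}[\cite{GMT}]\label{gmt}
We have $\La(n,\D_2)\le\bigl(\frac{3+\sqrt2}{2}+o(1)\bigr)\nchn$.
\end{theorem}

Here is the main theorem of Griggs, Li, and Lu.

\begin{theorem}[\cite{GLL}]\label{dk}
For $k\ge2$, put $m:=\lceil\log_2(k+2)\rceil$ and
$M:=\binom{m}{\lfloor m/2\rfloor}$.

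(1) Suppose $2^{m-1}-1\le k\le2^m-M-1$. Then $\La(n,\D_k)=\Sigma(n,m)$,
the only extremal families are $\B(n,m)$, and $\pi(\D_k)=e(\D_k)=m$.

(2) Suppose $2^m-M\le k\le2^m-2$. Then
\[
\Sigma(n,m)\le\La(n,\D_k)\le\Bigl(m+1-\frac{2^m-k-1}{M}\Bigr)\nchn .
\]
Also $e(\D_k)=m$, and $m\le\pi(\D_k)\le m+1-(2^m-k-1)/M<m+1$ if the
limit exists.
\end{theorem}

\section{The Lubell Function}

Adding the elements of $[n]$ one at a time in uniformly random order
produces a random \emph{full chain}
$\emptyset=X_0\subset X_1\subset\cdots\subset X_n=[n]$. As
in~\cite{Lub,GLL}, we study the expected number $\hb(\F)$ of members of
$\F$ on this chain, the \emph{Lubell function} of $\F$.

Let $x_i\in[0,1]$ be the proportion of $i$-sets that belong to $\F$.
Since $X_i$ is a uniformly random $i$-set, $\hb(\F)=\sum_ix_i$. Hence,
for every real $t$,
\begin{equation}\label{id}
|\F|-t\,\hb(\F)=\sum_{i=0}^n x_i\left(\binom ni-t\right).
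\end{equation}
For $t=\nchn$ no term is positive, which gives Lubell's bound
\begin{equation}\label{lub}
|\F|\le\hb(\F)\nchn .
\end{equation}
Replacing every member by its complement preserves both $\hb(\F)$ and
the property of being $\D_k$-free.

We borrow two ways of conditioning the chain from~\cite{GLL}: on the
last element added, and on the smallest member of $\F$ met. Both are
used there for $\D_2$. The first turns out to suffice for
Theorem~\ref{dk}.

\section{Proof of $\D_k$ Theorem~\ref{dk}}

The definition of $m$ says that $2^{m-1}\le k+1<2^m$. Intervals with
both ends in $\B(n,m)$ have at most $2^{m-1}$ sets, while
$\B(m,m+1)=2^{[m]}$ is an interval of $2^m$ sets. This gives
$e(\D_k)=m$ and the lower bounds, and it settles the case $n<m$.

\medskip\noindent\textbf{The upper bound.}
We show by induction on $n$ that every $\D_k$-free family
$\F\subseteq2^{[n]}$ satisfies
\begin{equation}\label{mu}
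\hb(\F)\le\max\Bigl\{m,\ m+1-\frac{2^m-k-1}{M}\Bigr\}.
\end{equation}
If $n<m$, then $\hb(\F)\le n+1\le m$. Let $n\ge m$. If $[n]\notin\F$,
condition on the last element $y$ added to the chain, and apply the
induction hypothesis in $[n]\setminus\{y\}$. If $\emptyset\notin\F$,
take complements and do the same. Otherwise $\emptyset,[n]\in\F$, so
$|\F|\le k+1$. Now take $t=M$ in~\eqref{id}. We have $\binom ni\ge M$
for $\lfloor m/2\rfloor\le i\le n-\lfloor m/2\rfloor$, and
$\binom n{n-i}=\binom ni\ge\binom mi$ for $i<\lfloor m/2\rfloor$.
Therefore
\[
M\hb(\F)-|\F|\le2\sum_{0\le i<\lfloor m/2\rfloor}\left(M-\binom mi\right)
=(m+1)M-2^m,
\]
and \eqref{mu} follows. In case (2) the maximum in \eqref{mu} is its
second entry, and \eqref{lub} completes the proof.

In case (1) the maximum is $m$. For $n\ge m$ put
$s:=\lceil(n-m)/2\rceil$, and use \eqref{id} again with $t=\binom ns$,
the size of the $m$-th largest level. The positive differences
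$\binom ni-t$ add up to $\Sigma(n,m)-mt$, so
\[
|\F|\le t\,\hb(\F)+\Sigma(n,m)-mt\le\Sigma(n,m).
\]
As $\Sigma(n,m)\sim m\nchn$, we get $\pi(\D_k)=m$.

\medskip\noindent\textbf{Equality in case (1).}
Equality forces $\hb(\F)=m$, with $x_i=1$ for $s<i<n-s$ and $x_i=0$ for
$i\notin[s,n-s]$. If $n-m$ is odd, only $m$ levels are available, so all
are full and $\F=\B(n,m)$.

If $n-m$ is even, consider sets $A\subset B$ of sizes $s$ and
$n-s=s+m$. They are not both in $\F$, or else $\F$ would contain an
interval of $2^m$ sets. So every full chain meets $\F$ at most $m$
times, and hence exactly $m$ times. It follows that exactly one set of
each such pair $A\subset B$ is in $\F$. Two $s$-sets differing by one
exchange lie in a common $B$, so both or neither belong to $\F$. Thus
$(x_s,x_{s+m})$ is $(1,0)$ or $(0,1)$, and again $\F=\B(n,m)$.\qed

\section{Proofs of $\D_2$ Theorems~\ref{d2} and~\ref{gmt}}

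Among the members strictly above a fixed member of a $\D_2$-free family,
none contains two others. The next lemma concerns families with this
property. Only $w=1$ is needed for Theorem~\ref{d2}.

The statement is a close relative of Lemma 1.14 of~\cite{GMT}; our
contribution is the proof. Offsetting the chains that meet a family
often against those that miss it is an idea used in~\cite{AMM,KMY}.
In~\cite{KMY} the missing chains are recognized from their first three
steps. We recognize them at every height, and this is what produces the
cancellation.

\begin{lemma}\label{key}
Let $r\ge1$ be an integer. Let $\G$ be a family of nonempty subsets of
$[n]$, each of size at most $n-r$, in which no member contains two other
members. Let $\G^+$ consist of the maximal members and $\G^-$ of the
rest. Then, for $0\le w\le1$,
\[
\hb(\G^+)+w\,\hb(\G^-)\le1+\frac{w^2}{4}+\frac1{4r}.
\]
\end{lemma}

\begin{proof}
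Assume $\G$ is nonempty, and write $X+y$ for $X\cup\{y\}$. Call a set
\emph{high} if it is not a proper subset of any member of $\G$. Any
other set contains at most one member. Call it \emph{medium} if it
contains one, and \emph{low} if it contains none. Along any increasing
sequence of sets, the types occur in the order low, medium, high. A
member of $\G^-$ is medium, and its proper subsets are low. A member of
$\G^+$ is high, and its proper subsets are not.

Let $X_0,\ldots,X_T$ be the low sets of the random full chain; note that
$X_0=\emptyset$ is low. For $i\le T$ there are $n_i:=n-i\ge r+1$
elements $y\notin X_i$. Among them, let
\[
a_i:=\#\{y:X_i+y\in\G^-\},\qquad
c_i:=\#\{y:X_i+y\text{ is medium}\},
\]
\[
d_i:=\#\{y:X_i+y\text{ is high}\}.
\]

\noindent\textbf{Step 1: Looking two elements ahead.}
The chain can enter $\G^-$ only from a low set, so
$\hb(\G^-)=\E\sum_{i\le T}a_i/n_i$.

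Suppose $X_i$ is low, and the next two elements added are $y$ and then
$z$. Consider two exclusive possibilities:
\begin{itemize}
\item[(i)] $X_i+y$ and $X_i+z$ are both medium;
\item[(ii)] $X_i+y$ is not high, and $X_i+z$ is high.
\end{itemize}
In case (i), $X_{i+2}$ properly contains two members, one through $y$
but not $z$ and one through $z$ but not $y$. In case (ii), it properly
contains a high set. Either way no member of $\G$ contains or equals
$X_{i+2}$. So $X_{i+2}$ is the first high set of the chain, and the
chain misses $\G^+$. These events are disjoint for different $i$,
because they locate the first high set. Given $X_i$, they account for
$c_i(c_i-1)+d_i(n_i-d_i)$ of the $n_i(n_i-1)$ equally likely pairs
$(y,z)$. Since $\hb(\G^+)$ is the probability of meeting $\G^+$, we
obtain $\hb(\G^+)+w\,\hb(\G^-)\le1+\E(S)$, where
\[
S:=\sum_{i=0}^T\left(\frac{wa_i}{n_i}
-\frac{c_i(c_i-1)+d_i(n_i-d_i)}{n_i(n_i-1)}\right).
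\]

\noindent\textbf{Step 2: Cancellation.}
We show that $S\le w^2/4+1/(4r)$ on every chain. Fix a chain. All the
elements counted by $a_i$, $c_i$, and $d_i$ lie outside the low set
$X_T$. Let $b_i$ count the $y\notin X_T$ for which $X_i+y$ is the
\emph{last} medium set in the sequence $X_0+y,\ldots,X_T+y$. The order
of the types gives
\[
b_i\le c_i\le n_i-d_i\quad(0\le i\le T),\qquad
d_{i-1}+b_{i-1}\le d_i\quad(1\le i\le T).
\]
If $X_i+y\in\G^-$, then it is the \emph{first} medium set of its
sequence. So this $y$ is counted by no other $a_{i'}$, and it is counted
by some $b_l$ with $l\ge i$. As $n_l\le n_i$, we get
$\sum a_i/n_i\le\sum b_i/n_i$. Hence
$S\le\sum_{i=0}^T\bigl(g_i-q_i(d_i)\bigr)$, where
\[
g_i:=\frac{wb_i}{n_i}-\frac{b_i(b_i-1)}{n_i(n_i-1)},\qquad
q_i(x):=\frac{x(n_i-x)}{n_i(n_i-1)}.
\]
We have $g_i\le q_i(b_i)$, with equality for $w=1$. On $[0,n_i/2]$ the
function $q_i$ is increasing, and for $i\ge1$ it satisfies
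\[
q_i(x)-q_{i-1}(x)=\frac{x(n_i+1-2x)}{(n_i+1)n_i(n_i-1)}\ge0 .
\]

Since $d_i/n_i$ is nondecreasing, there is a $j\in\{0,\ldots,T\}$ such
that $d_i\le n_i/2$ for $1\le i\le j$ and $d_i>n_i/2$ for $j<i\le T$.
Then
\begin{align*}
g_{i-1}&\le q_{i-1}(b_{i-1})\le q_i(b_{i-1})\le q_i(d_i)
&&(1\le i\le j),\\
g_i&\le q_i(b_i)\le q_i(n_i-d_i)=q_i(d_i)
&&(j<i\le T).
\end{align*}
So the losses $q_1(d_1),\ldots,q_T(d_T)$ cancel all the gains except
$g_j$, and $q_0(d_0)\ge0$. With $p:=b_j/n_j$ we conclude that
\[
S\le g_j=p(w-p)+\frac{p(1-p)}{n_j-1}\le\frac{w^2}4+\frac1{4r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{d2}]
Fix $r\ge1$, and let $\F$ be $\D_2$-free. Delete the members of size
greater than $n-r$. There are $O(n^{r-1})$ of them, which is negligible
compared with $\nchn\ge2^n/(n+1)$.

Condition on $A$ being the smallest member of $\F$ on the chain. This
event depends only on the chain up to $A$, so the elements of
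$[n]\setminus A$ are still added in uniformly random order. The family
\[
\G_A:=\{B\setminus A: B\in\F,\ B\supsetneq A\}
\]
satisfies the hypotheses of Lemma~\ref{key} on the ground set
$[n]\setminus A$, since a member containing two others would give a
diamond with bottom $A$. By the lemma with $w=1$, the conditional
expected number of members of $\F$ on the chain is
$1+\hb(\G_A)\le\frac94+\frac1{4r}$. Chains that miss $\F$ contribute
nothing, so
\[
\hb(\F)\le\frac94+\frac1{4r}.
\]
This is already $2\frac3{11}$ for $r=11$. Apply \eqref{lub}, and let
$n\to\infty$ and then $r\to\infty$. The lower bound on $\pi(\D_2)$ comes
from $\B(n,2)$.
\end{proof}

To lower the constant we follow~\cite{GMT} in using the symmetry between
minimal and maximal members.

\begin{proof}[Proof of Theorem~\ref{gmt}]
As before, we may assume that all members of $\F$ have sizes in
$[r,n-r]$. Let $\F_{\max}$ and $\F_{\min}$ be the families of maximal
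and of minimal members. After complementing if necessary,
$\hb(\F_{\max})\ge\hb(\F_{\min})$. Put $\theta:=(\sqrt2-1)/2$, so that
$4\theta(1+\theta)=1$, and give each full chain $C$ the score
\[
|\F\cap C|+\theta\,|\F_{\max}\cap C|-\theta\,|\F_{\min}\cap C|.
\]
The expected score is at least $\hb(\F)$.

Chains that miss $\F$ score zero. For the others, condition on the
smallest member $A$. If $A$ is maximal, or is not minimal, then $C$
holds at most two members, because $\F$ has no chain of four sets. The
score is then at most $2+\theta$. If $A$ is minimal and not maximal,
Lemma~\ref{key} with $w=1/(1+\theta)$ shows that the conditional
expected score is
\[
1-\theta+(1+\theta)\hb(\G_A^+)+\hb(\G_A^-)
\le2+\frac1{4(1+\theta)}+\frac{1+\theta}{4r}
=2+\theta+\frac{1+\theta}{4r}.
\]
So $\hb(\F)\le\frac{3+\sqrt2}2+\frac{1+\theta}{4r}$, and we finish as
before.
\end{proof}

\section{Further Research}

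The term $w^2/4$ in Lemma~\ref{key} cannot be reduced, as a construction
from~\cite{GLL} shows. Fix a set $W$ of $\lfloor wn/2\rfloor$ points,
and take its singletons together with all pairs not contained in $W$.
Then $\hb(\G^-)\to w/2$ and $\hb(\G^+)\to1-w^2/4$.

Tompkins~\cite{Tom} has recently constructed $\D_2$-free families with
more than $2.1479\nchn$ members for large $n$, so the value
$\pi(\D_2)=2$ expected in~\cite{GLL} is ruled out. A gap remains between
his constant and $\frac{3+\sqrt2}{2}\approx2.2071$. Our proof bounds the
family above each minimal member separately. It would be interesting to
have a cancellation that works upward and downward at once.

Griggs, Li, and Lu also conjectured that every $\D_2$-free family with
$n\ge4$ has $\hb(\F)\le2+\lfloor n^2/4\rfloor/(n(n-1))$. For $w=1$ our
surviving gain is at most $\lfloor n_j^2/4\rfloor/(n_j(n_j-1))$. This
has the conjectured form, but it does not prove the conjecture, since
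$n_j$ may be smaller than $n$.

\end{document}
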